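\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\tw}{\widetilde{\varpi}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\bK}{\mathbf{K}}
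\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\backslash}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\| #1\|_\rho}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On optimal estimates for the geometric side of the twisted trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric side of the trace formula extends to test functions with integrable derivatives, by work of Finis--Lapid and, in the twisted case, of Wakatsuki. Their approximation theorems have an error $e^{-d(T)}$, up to a power of $\|T\|$. We determine the optimal exponential rate for the coarse expansion, for every reductive group over $\Q$ and every twist. For a split simple group with dual Coxeter number $h^\vee$ it is $e^{-(h^\vee-1)d(T)}$, except for triality, where it is $e^{-9d(T)/2}$. The main term is the integral of the unmodified kernel over a compact set. We also prove the continuity estimate for all $T$, with optimal growth in $T$, linear dependence on the index of the level subgroup, and $\dim G(\R)^1$ derivatives.
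\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric side of the trace formula is the integral $J^T(f)$ of an alternating sum $k^T(x)$ of parabolic kernels. In analytic applications one wants to replace it by the integral of $\sum_\gamma f(x^{-1}\gamma x)$ over a compact set, with an error that is uniform in $f$. Arthur \cite{Art85} introduced such an approximation for compactly supported $f$. Finis and Lapid \cite{FL11,FL16} treated all $f$ with integrable derivatives and obtained the error $(1+\|T\|)^{O(1)}e^{-d(T)}$, where $d(T)$ is the least value of a simple root at $T$. The twisted case was taken up by Parab \cite{Par19} and proved in general by Wakatsuki \cite[Theorems 4.1 and 5.1]{Wak}. Wakatsuki showed that Arthur's compact set no longer gives a decaying error, and used a signed sum $m^T$ of parabolic kernels as the main term. In these theorems $T$ is sufficiently regular, and the number of derivatives and the powers of the level and of $\|T\|$ are unspecified.

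Let $\tG$ be a component, with rational points, of a reductive group over $\Q$ whose identity component is $G$. Write $\theta$ for the twist, $r$ for the number of simple roots, $\tr$ for the number of their $\theta$-orbits, and $D=\dim G(\R)^1$. Let $f$ be right invariant under an open subgroup $K_0$ of the maximal compact subgroup $K_f\subset G(\A_f)$, and let $\|f\|_m$ be its $L^1$ Sobolev norm of order $m$. Put $[G]=G(\Q)\bs G(\A)^1$.

Our results are Theorems \ref{thm:cont}, \ref{thm:approx} and \ref{thm:opt}. The first gives, for \emph{every} $T$ and for the refined classes $\fo$ of \cite{FL16,Wak},
\begin{equation}\label{eq:cont}
 \sum_{\fo}\int_{[G]}|k_\fo^T(x)|\,dx\ll [K_f:K_0]\,(1+\|T\|)^{\tr}\,\|f\|_D .
\end{equation}
The exponent $\tr$ is always optimal. If $\tG=G$, so are the power of the index and the number of derivatives.

For the second, let $\tF(\cdot,T)$ be the characteristic function of the compact set cut out by the $\theta$-averages of the fundamental weights (see \S\ref{sec:approx}). For a simple root $\alpha$ put
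\begin{equation}\label{eq:kappa}
 \kappa_\alpha=\max_{w\in W}\,(w\rho)(\alpha^\vee),
\end{equation}
with one exception. Call $\alpha$ a \emph{triality root} if its $\theta$-orbit contains the three end nodes of a component of type $D_4$; in that case multiply \eqref{eq:kappa} by $9/10$. Let $j=\lceil\max_\alpha\kappa_\alpha\rceil$, and let $q_\alpha$ be the number of $\theta$-orbits of simple roots all of whose members are orthogonal to $\alpha$. For the coarse classes we prove
\begin{multline}\label{eq:approx}
 \sum_{\fo}\int_{[G]}\Bigl|k_\fo^T(x)-\tF(x,T)\sum_{\gamma\in\fo}f(x^{-1}\gamma x)\Bigr|\,dx\\
 \ll [K_f:K_0]^{j+1}\|f\|_{D+j}\sum_{\alpha}(1+\|T\|)^{q_\alpha+r-\tr}e^{-\kappa_\alpha\ta(T)},
\end{multline}
where $\ta$ is the $\theta$-average of $\alpha$. The same exponential decay holds with the main term $m^T$ of \cite{Wak}. We have $\kappa_\alpha>1$ unless $\alpha$ spans a component of type $A_1$ and multiplicity one, so \eqref{eq:approx} also improves the untwisted estimate of \cite{FL16}. For $\mathrm{GL}_N$, twisted or not, $\kappa_\alpha=N-1$. For a split simple group, $\min_\alpha\kappa_\alpha=h^\vee-1$, except that it is $9/2$ for triality.

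The third theorem shows that the exponents $\kappa_\alpha$ are optimal for every $\tG$, along every regular $\theta$-fixed ray, even after summing over $\fo$ and integrating over $x$ inside the absolute value. If $\theta$ fixes the simple roots, the power of $\|T\|$ is optimal too. For example, for untwisted $\mathrm{GL}_N$ with $N\ge3$ and $\alpha(T)=t$ for all $\alpha$, the worst error has exact order $t^{N-3}e^{-(N-1)t}$. When $\theta$ moves a simple root we do not determine the exact power: our two bounds differ by the factor $\|T\|^{r-\tr}$. For refined classes we obtain \eqref{eq:approx} with $j=0$ and all exponents equal to $1$. We show that this exponent cannot be raised for split untwisted groups.

The proofs rest on a bound for the kernel at each height in the cusp, one Bruhat cell at a time (Proposition \ref{prop:cell}). The reduction of a cell to an intertwining integral is due to Finis--Lapid \cite{FL11}, and the idea of moving the parameter within the Weyl polytope of $\rho$ is taken from \cite{Wak}. There it moves slightly; we move it to a vertex depending on the height, and we replace contour integration by a count of rational points. The cancellation along one root at a time and the treatment of induced classes follow \cite[\S6]{FL16} and \cite[\S5]{Wak}. For untwisted truncated integrals of the positive kernel, the seminorm and the growth in \eqref{eq:cont} already appear in \cite[\S3]{FL16}, and the degree bound $\tr$ is stated in \cite[Theorem 4.1]{Par19}.

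Section \ref{sec:prelim} fixes notation and explains the exponents, and \S\ref{sec:kernel} contains the kernel estimates. The three theorems are proved in \S\S\ref{sec:cont}--\ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Our setting and measures are those of \cite[\S2]{Wak}.
\begin{itemize}
\item $\tG=G\delta$ with $\delta\in\tG(\Q)$, and $\theta=\Ad(\delta)$ preserves a minimal parabolic subgroup $P_0=M_0N_0$ and its Levi factor. The maximal compact subgroup $K=K_\infty K_f$ is admissible relative to $M_0$.
\item $\fa=\fa_{M_0}^G$, $\Delta$ is the set of simple roots, $W$ is the Weyl group, and $\rho=\frac12\sum_{\beta>0}m_\beta\beta$, where $m_\beta$ is the multiplicity. We fix representatives $\dot w\in G(\Q)$ for $w\in W$.
\item Each $x\in G(\A)^1$ is $pe^Hk$ with $p\in P_0(\A)^1=N_0(\A)M_0(\A)^1$, $H=H_0(x)\in\fa$ and $k\in K$. Then $dx=e^{-2\rho(H)}dp\,dH\,dk$.
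\item Coroots satisfy $\alpha(\alpha^\vee)=2$. The basis $(\varpi_\alpha)$ is dual to the simple coroots, and $\rho^\vee\in\fa$ is defined by $\alpha(\rho^\vee)=1$ for $\alpha\in\Delta$.
\item $[\alpha]$ is the $\theta$-orbit of $\alpha\in\Delta$, and $\ta$, $\tw_\alpha$ are $\theta$-averages. Put $b_\alpha(H)=\min_{\beta\in[\alpha]}\beta(H)$. We write $H=H^\theta+H^-$ according to $\fa=\fa^\theta\oplus(1-\theta)\fa$.
\item Parabolic subgroups are standard. The Levi factor $M_P$ has simple roots $\Delta^P$ and Weyl group $W^P$. Let $\beta_Q$ be $\beta$ composed with the projection to $\fa_Q$; thus $\tau_Q^P(H)=1$ means $\beta_Q(H)>0$ for $\beta\in\Delta^P\setminus\Delta^Q$.
\item The notation $\tP=P\delta$ implies that $P$ is $\theta$-stable. We put $\epsilon_{\tP}=(-1)^{\dim\fa_{\tP}^{\tG}}$, and $\widehat\tau_{\tP}(H)=1$ means $\tw_\beta(H)>0$ for all $\beta\notin\Delta^P$.
\item $K_0\subset K_f$ is open, $\iota=[K_f:K_0]$, and $f\in\cC(\tG(\A)^1;K_0)$. This means that $f$ is smooth and right $K_0$-invariant, and that all the norms $\|f\|_m=\sum_{X\in\cB_m}\|f*X\|_{L^1}$ are finite. Here $\cB_m$ is a monomial basis of the left invariant differential operators of order at most $m$ on $G(\R)^1$.
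\end{itemize}
An arbitrary open compact $K_0$ may be replaced by $K_0\cap K_f$, whose index is polynomially bounded in the level of $K_0$. Implied constants never depend on $f$, $K_0$, $T$ or $H$.

\subsection{Kernel functions}
A coarse class in $\tG(\Q)$ is specified by the $G(\Q)$-conjugacy class of the semisimple part. A refined class is a nonempty intersection of a coarse class with a geometric conjugacy class. We treat the two partitions together. For $\gamma\in\tM_P(\Q)$, let $I_{\tP}(\gamma)$ be the class of a generic element of $\gamma N_P(\Q)$, and set
\begin{align*}
 K_{\tP,\fo}(x)&=\sum_{\gamma\in\tM_P(\Q),\ I_{\tP}(\gamma)=\fo}\ \int_{N_P(\A)}f(x^{-1}\gamma nx)\,dn,\\
 k_\fo^T(x)&=\sum_{\tP}\epsilon_{\tP}\sum_{\xi\in P(\Q)\bs G(\Q)}\widehat\tau_{\tP}(H_0(\xi x)-T)K_{\tP,\fo}(\xi x).
\end{align*}
For refined classes this definition goes back to \cite{CL16,Hof16}. The first expression converges absolutely, also when summed over $\fo$ \cite[Lemma 4.2]{Wak}, and the sums over $\xi$ are finite \cite[Lemme 3.7.2]{LW13}. We write $J^T_\fo(f)=\int_{[G]}k^T_\fo$. Omitting $\fo$ means summing over it. Boldface denotes the family indexed by $\fo$, measured in the $\ell^1$ norm; for example, $|\bk^T(x)|=\sum_\fo|k_\fo^T(x)|$.

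We need one algebraic fact, from \cite[\S5.2, Lemmas 5.2 and 5.3]{Wak}. Let $\tP\subset\tR$, $V=N_P\cap M_R$ and $\gamma\in\tM_P(\Q)$. Then
\begin{equation}\label{eq:ind}
 I_{\tR}(\gamma\nu)=I_{\tP}(\gamma)
\end{equation}
for all $\nu\in V(\Q)$ in the coarse case. In the refined case it holds whenever $F_\gamma(\log\nu)\ne0$, where $F_\gamma$ is a nonzero polynomial on $\Lie V$ of degree bounded in terms of $G$.

\subsection{Reduction theory}
Fix $T_1$ such that $G(\A)^1=Q(\Q)\fS^Q$ for all $Q$, where $\fS^Q$ is defined by $\beta(H_0(x)-T_1)>0$ for $\beta\in\Delta^Q$. Let $F^Q(x,T)$ be the characteristic function of the conditions $\varpi(H_0(\xi x)-T)\le0$, for $\xi\in Q(\Q)$ and the fundamental weights $\varpi$ of $M_Q$. For $d(T)>d_0$, Arthur's partition formula \cite[Lemma 6.4]{Art78} reads
\begin{equation}\label{eq:part}
 \sum_{Q\subset P}\ \sum_{\xi\in Q(\Q)\bs P(\Q)}F^Q(\xi x,T)\,\tau_Q^P(H_0(\xi x)-T)=1 .
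\end{equation}
Fix $T_2$ with $d(T_2)>d_0$, and let $\fa(Q)$ be the set of $H_0(x)$ with $x\in\fS^Q$ and $F^Q(x,T_2)=1$. Its projection to $\fa_{M_0}^Q$ is bounded. So we can fix $c_0\ge\max_\beta|\beta(T_1)|$ such that, for $H\in\fa(Q)$,
\begin{equation}\label{eq:c0}
 |\beta(H)|\le c_0\quad(\beta\in\Delta^Q),\qquad |\beta(H)-\beta_Q(H-T_2)|\le c_0\quad(\beta\notin\Delta^Q).
\end{equation}
Call $H$ \emph{$P$-dominant} if $\beta(H)\ge-c_0$ for all $\beta\in\Delta^P$. There is a fixed compact set $\Omega$ such that, for such $H$,
\begin{equation}\label{eq:Omega}
 P_0(\A)^1e^HK\subset P_0(\Q)N_P(\A)\,e^H\Omega .
\end{equation}

By \cite[Lemme 3.3.1]{LW13}, $\varpi_\beta(H_0(\dot wn))$ is bounded above for $n\in N_0(\A)$. Suppose that $H=H_0(x)$ is $G$-dominant and $\xi\in P_0(\Q)\dot wP_0(\Q)$. If $\xi$ lies in the maximal parabolic subgroup attached to $\beta$, then $\varpi_\beta(H_0(\xi x))=\varpi_\beta(H)$. Otherwise $\varpi_\beta-w^{-1}\varpi_\beta-\beta$ is a nonnegative combination of simple roots. Since $H_0(\xi x)=wH+H_0(\dot wn)$ for some $n$, we then have
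\begin{equation}\label{eq:drop}
 \varpi_\beta(H_0(\xi x))\le\varpi_\beta(H)-\beta(H)+O(1).
\end{equation}

For a function $h$ on $P_0(\Q)\bs G(\A)^1$, put
\[
 \av{h}(H)=e^{-2\rho(H)}\int_{P_0(\Q)\bs P_0(\A)^1}\int_K|h(pe^Hk)|\,dk\,dp .
\]
If $h$ is left $Q(\Q)$-invariant and vanishes where $F^Q(\cdot,T_2)$ does, unfolding gives
\begin{equation}\label{eq:unfold}
 \int_{[G]}\sum_{\xi\in Q(\Q)\bs G(\Q)}|h(\xi x)|\,dx\le\int_{\fa(Q)}\av{h}(H)\,dH .
\end{equation}

\subsection{The exponents}
Define a $W$-invariant and $\theta$-invariant norm on $\fa$ by
\[
 \nr{Y}=\max_{\sigma\in W\rho}\sigma(Y)=\frac12\sum_{\beta>0}m_\beta|\beta(Y)| .
\]
Thus $\kappa_\alpha=\nr{\alpha^\vee}$, or $\frac9{10}\nr{\alpha^\vee}$ for a triality root. In all cases $\kappa_\alpha\ge1$.

\begin{lemma}\label{lem:norm}
Let $H\in\fa$ and $\alpha\in\Delta$.
\begin{enumerate}
\item $\nr{H-s_\alpha\theta H}\ge\kappa_\alpha|\ta(H)|$.
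\item $\nr{H-\theta H}\ge\kappa_\alpha|\ta(H)-\alpha(H)|$.
\item Suppose that $P$ is $\theta$-stable, $H$ is $P$-dominant, and $v\le w$ in the Bruhat order of $W^P$. Then $H-v\theta H$ is at bounded distance from the convex hull of $W(H-w\theta H)$. In particular $\nr{H-w\theta H}\ge\nr{H-v\theta H}-O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $Y=H-s_\alpha\theta H$, and first let the root system be irreducible. If $[\alpha]$ has at most two elements, then $\alpha(Y)=2\ta(H)$, so
$\nr{Y}\ge\frac12\nr{Y-s_\alpha Y}=\nr{\alpha^\vee}|\ta(H)|$.

Otherwise the type is $D_4$, with a common multiplicity $m$. Choose coordinates with $\alpha=e_1-e_2$, $\theta\alpha=e_3+e_4$ and $\theta^2\alpha=e_3-e_4$. If these roots take the values $a_0,a_1,a_2$ at $H$, they take the values
\begin{equation}\label{eq:D4}
 a_0+a_2,\qquad a_1-a_0,\qquad a_2-a_1
\end{equation}
at $Y=(y_1,\dots,y_4)$. Hence $6\ta(H)=3y_1-3y_2+2y_4$. Let $z_1\ge z_2\ge z_3$ be the three largest of the $|y_i|$. Then $\nr{Y}=m(3z_1+2z_2+z_3)$, $\kappa_\alpha=9m/2$, and
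\[
 6|\ta(H)|\le3z_1+3z_2+2z_3\le\tfrac43(3z_1+2z_2+z_3),
\]
as required.

In general, let $\fb\subset\fa$ be the span of the component containing $\alpha^\vee$, and let $\vartheta=\theta^k$ be the first positive power preserving $\fb$. Write $\theta^iH^{(i)}$ for the component of $H$ in $\theta^i\fb$, where $0\le i<k$. For each $0\le l<k$, the triangle inequality gives
\[
 \nr{Y}\ge\nr{H^{(0)}-s_\alpha\vartheta H^{(k-1)}}+\sum_{i=1}^{k-1}\nr{H^{(i)}-H^{(i-1)}}\ge\nr{H^{(l)}-s_\alpha\vartheta H^{(l)}}.
\]
Apply the irreducible case to $\vartheta$ and average over $l$.

(2) Apply (1) to the root $\theta\alpha$ and to $H'=H-\alpha(H)\rho^\vee$, noting that $s_{\theta\alpha}$ fixes $\theta H'$.

(3) After adding $c_0\rho^\vee$, we may assume that $\Delta^P$ is nonnegative on $H$ and $\theta H$. It suffices to treat $v=s_\beta w$, where $\beta$ is a positive root of $M_P$ and $w^{-1}\beta<0$. With $Y=H-w\theta H$ we have $H-v\theta H=Y-c\beta^\vee$, where $0\le c=-\beta(w\theta H)\le\beta(Y)$. This point lies between $Y$ and $s_\beta Y$.
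\end{proof}

\subsection{Majorants}
For a smooth function $h$ on $[0,1]^l$, integration by parts in each variable gives
\begin{equation}\label{eq:cube}
 \sup\Bigl|h-\int h\Bigr|\le\sum_{\emptyset\ne I\subset\{1,\dots,l\}}\int|\partial_Ih|,\qquad\partial_I=\prod_{i\in I}\partial_i .
\end{equation}
Let $\psi$ be a negative power of an adelic height which is integrable on $G(\A)^1$, and put
\[
 \Phi_m(y)=\iota\sum_{X\in\cB_m}\int_{G(\A)^1}|(f*X)(yg)|\,\psi(g)\,dg .
\]
Then $\|\Phi_m\|_{L^1}\ll\iota\|f\|_m$. By \eqref{eq:cube} and $K_0$-invariance, $|f*X|\ll\Phi_{D+i}$ for $X\in\cB_i$. Since heights are submultiplicative,
\begin{equation}\label{eq:slow}
 \Phi_m(yc)\asymp\Phi_m(y)\qquad\text{for $c$ in any fixed compact subset of $G(\A)^1$.}
\end{equation}

\section{On the decay of the parabolic kernels}\label{sec:kernel}

\subsection{Abel transforms and intertwining integrals}
For a continuous bi-$K$-invariant function $\phi\ge0$ on $G(\A)^1$, put
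\[
 A_\phi(Y)=e^{-\rho(Y)}\int_{P_0(\A)^1}\phi(pe^Y)\,dp .
\]
The image of $\phi\,dg$ under $H_0$ is $A_\phi e^{-\rho}\,dY$. The function $A_\phi$ is $W$-invariant, by the Weyl invariance of the zonal spherical functions at each place; see \cite{Hel84,Mac71}, and compare \cite[\S4.3]{Wak}. As $-\rho\in W\rho$, it follows that
\begin{equation}\label{eq:abel}
 \int_\fa A_\phi(Y)e^{\sigma(Y)}\,dY=\|\phi\|_{L^1}\qquad(\sigma\in W\rho).
\end{equation}

For $v\in W$, let $U_v=N_0\cap\dot v^{-1}\overline N_0\dot v$, where $\overline N_0$ is opposite to $N_0$. Let $\Sigma_v$ be the set of indivisible roots $\beta>0$ with $v^{-1}\beta<0$. Let $\pi_v$ be the image of the measure $e^{\rho(H_0(\dot vn))}dn$ on $U_v(\A)$ under $n\mapsto H_0(\dot vn)$. For measurable $h\ge0$ on $\fa$,
\begin{equation}\label{eq:inter}
 \int_{U_v(\A)}(e^\rho h)(H_0(\dot vng))\,dn=e^{\rho(H_0(g))}\int_\fa h(vH_0(g)+Z)\,d\pi_v(Z).
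\end{equation}
Indeed, both sides depend only on $H_0(g)$, and conjugation by $e^H$ multiplies $dn$ by $e^{\rho(H-vH)}$.

\begin{lemma}\label{lem:pi}
The support of $\pi_v$ lies within bounded distance of $-\sum_{\beta\in\Sigma_v}\R_{\ge0}\beta^\vee$. If $\sigma\in W\rho$ satisfies $\sigma(\beta^\vee)>0$ for all $\beta\in\Sigma_v$, then $e^\sigma\pi_v$ has uniformly bounded mass on unit balls.
\end{lemma}
\begin{proof}
First let $\sigma=\rho$. Let $\mathcal N_{Z,R}(x)$ count the $\xi\in P_0(\Q)\bs G(\Q)$ with $\|H_0(\xi x)-Z\|\le R$. By unfolding, its integral over $[G]$ is $O_R(e^{-2\rho(Z)})$. The difference $H_0(gc)-H_0(g)$ is bounded for $c$ in a compact set. So for a suitable fixed $R$ we have $\mathcal N_{Z,1}(n)\le\mathcal N_{Z,R}(x)$ for all $n\in N_0(\A)$ and all $x$ in a fixed neighborhood of $1$. Hence $\mathcal N_{Z,1}(n)\ll e^{-2\rho(Z)}$. Keep only $\xi\in\dot vU_v(\Q)$ and integrate over $U_v(\Q)\bs U_v(\A)$. This shows that $e^\rho\pi_v$ is bounded on unit balls.

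For $\alpha\in\Delta$ the measure $\pi_{s_\alpha}$ is carried by a half-line $\{-t\alpha^\vee: t\ge-C\}$. By the above, it gives mass $O(e^{t\rho(\alpha^\vee)})$ to the parameter interval $[t,t+1]$.

We now use the Gindikin--Karpelevich factorization. If the lengths of $v_1$ and $v_2$ add, then $U_{v_1v_2}=(\dot v_2^{-1}U_{v_1}\dot v_2)U_{v_2}$, and \eqref{eq:inter} gives $\pi_{v_1v_2}=\pi_{v_1}*v_1\pi_{v_2}$. Take a reduced expression $v=s_{\alpha_1}\cdots s_{\alpha_l}$. The roots $\beta_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ enumerate $\Sigma_v$, and $e^\sigma\pi_v$ is a convolution of $l$ measures. The $i$th is carried by $\{-t\beta_i^\vee:t\ge-C\}$ and gives $[t,t+1]$ the mass
\[
 O\bigl(e^{-t(\sigma(\beta_i^\vee)-\rho(\alpha_i^\vee))}\bigr).
\]
This proves the first assertion.

For simple $\alpha$, the number $\rho(\alpha^\vee)=m_\alpha+2m_{2\alpha}$ depends only on the $W$-orbit of $\alpha$. A nonsimple indivisible root $\beta>0$ is carried to a simple root by simple reflections, each of which strictly lowers $\rho(\beta^\vee)$. Applying this to the positive system defined by $\sigma$, we get $\sigma(\beta_i^\vee)\ge\rho(\alpha_i^\vee)$, with equality only if $\beta_i$ is simple for that system. The factors with equality lie on linearly independent lines, so their convolution is bounded on unit balls. The other factors are finite measures.
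\end{proof}

\subsection{Bruhat cells}
For $w\in W^P$ and $\Phi\ge0$, put
\[
 S_{\tP}^w(x;\Phi)=\sum_{\gamma\in\tM_P(\Q)\cap P_0\dot wP_0\delta}\ \int_{N_P(\A)}\Phi(x^{-1}\gamma nx)\,dn .
\]

\begin{proposition}\label{prop:cell}
If $H$ is $P$-dominant, then
\[
 \av{S_{\tP}^w(\cdot\,;\Phi_m)}(H)\ll\iota\|f\|_m\,e^{-\nr{H-w\theta H}} .
\]
\end{proposition}
\begin{proof}
Put $\phi(g)=\int_K\int_K\Phi_m(k_1gk_2\delta)\,dk_1\,dk_2$. It satisfies \eqref{eq:slow}, has the same integral as $\Phi_m$, and is comparable to $\int_K\Phi_m(k^{-1}g\delta k)\,dk$.

Let $v=w^{-1}$. Each $\gamma$ in the sum is uniquely $(\dot v\nu)^{-1}\eta\delta$ with $\nu\in U_v(\Q)$ and $\eta\in(P_0\cap M_P)(\Q)$. For $x=pe^H$, the contribution of $\nu$ to $\int_KS_{\tP}^w(xk;\Phi_m)\,dk$ is therefore comparable to the value at $p'=\theta(p)$ of
\[
 \sum_\eta\int_{N_P(\A)}\phi(z^{-1}\eta np'e^{\theta H})\,dn,\qquad z=\dot v\nu x .
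\]
This is a function of $p'\in P_0(\Q)N_P(\A)\bs P_0(\A)^1$. By \eqref{eq:Omega} and \eqref{eq:slow}, each of its values is comparable to its integral, which is
\[
 \int_{P_0(\A)^1}\phi(z^{-1}p'e^{\theta H})\,dp'=e^{\rho(H+H_0(z))}A_\phi(\theta H-H_0(z)).
\]
Integration over $p$ turns the sum over $\nu$ into an integral over $U_v(\A)$. By \eqref{eq:inter},
\begin{equation}\label{eq:conv}
 \av{S_{\tP}^w(\cdot\,;\Phi_m)}(H)\asymp\int_\fa A_\phi(Y-Z)\,d\pi_v(Z),\qquad Y=\theta H-vH .
\end{equation}

Let $Y_1$ be obtained from $Y$ by replacing $H$ with $H+(c_0+1)\rho^\vee$. Every $\beta\in\Sigma_v$ is a positive root of $M_P$ with $v^{-1}\beta<0$, so $\beta(Y_1)>0$. Choose a closed Weyl chamber $\mathscr C$ containing $Y_1$, and let $\sigma\in W\rho$ correspond to it. Then $\sigma$ satisfies the hypothesis of Lemma \ref{lem:pi}, and $\sigma(Y)=\nr{Y}+O(1)$.

The integral in \eqref{eq:conv} is $e^{-\sigma(Y)}$ times the value at $Y$ of $(A_\phi e^\sigma)*(e^\sigma\pi_v)$. By \eqref{eq:slow}, each value of $A_\phi e^\sigma$ is comparable to its mean on the surrounding unit ball. So Lemma \ref{lem:pi} and \eqref{eq:abel} bound this convolution by $O(\|\phi\|_{L^1})$. Finally, $\nr{Y}=\nr{H-w\theta H}$.
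\end{proof}

\subsection{Sums over unipotent radicals}
Let $\tP\subsetneq\tR$ and $V=N_P\cap M_R$. Let $H$ be $R$-dominant, and put $b=\min_{\beta\in\Delta^R\setminus\Delta^P}\beta(H)$. Every root of $V$ is at least $b-O(1)$ at $H$, and $b\ge-c_0$. Fix $x=e^Hc$ with $c\in\Omega$, and $y\in\tG(\A)^1$. Set
\[
 \Psi_m=\sum_{\nu\in V(\Q)}\Phi_m(y\nu x),\qquad
 \mathcal E=\sum_{\nu\in V(\Q)}f(y\nu x)-\int_{V(\A)}f(yvx)\,dv .
\]

\begin{lemma}\label{lem:unip}
The following estimates hold.
\begin{enumerate}
\item $\mathcal E\ll e^{-b}\Psi_D$.
\item $\mathcal E\ll_i\iota^ie^{-ib}\Psi_{D+i}$ for every integer $i\ge1$.
\item If $F\ne0$ is a polynomial on $\Lie V$ of bounded degree, the sum of $|f(y\nu x)|$ over the $\nu\in V(\Q)$ with $F(\log\nu)=0$ is $O(e^{-b}\Psi_D)$.
\end{enumerate}
\end{lemma}
Part (2) is the classical approximation by the constant term. The point of (1) is that the gain $e^{-b}$ costs neither a derivative nor a power of $\iota$.
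\begin{proof}
If $v$ stays in a compact subset of $V(\A)$, then $x^{-1}vx$ is bounded. Hence \eqref{eq:slow} gives
\begin{equation}\label{eq:Psi}
 \sum_{\nu\in V(\Q)}\Phi_m(y\nu vx)\asymp\Psi_m\qquad(v\in V(\A)).
\end{equation}
Put $\phi(g)=f(ygc)$, which is right invariant under $K_1=c_fK_0c_f^{-1}$, and put $h(v)=\sum_\nu\phi(\nu ve^H)$. Then $\mathcal E$ is $h(1)$ minus the mean of $h$. Choose a rational basis $E_1,\dots,E_l$ of $\Lie V$ consisting of root vectors. Differentiating $h$ on the right by a product $E$ of $i$ basis vectors replaces $\phi$ by $\phi*E$ and multiplies by a scalar $O(e^{-ib})$.

Fix an open compact subgroup $L\subset V(\A_f)$ and put $N=[L:L\cap K_1]$. With $\vol(K_f)=1$, we have
\begin{equation}\label{eq:index}
 N=\iota\vol(LK_1)\ll\iota .
\end{equation}
By strong approximation, $h$ lives on a connected covering of degree $N$ of the fixed compact manifold $V(\Q)\bs V(\A)/L$. This covering has diameter $O(N)$. So a function of mean zero on it is bounded by $O(N)$ times the supremum of its derivatives along the basis vectors, and these derivatives again have mean zero. Iterating $i$ times and using \eqref{eq:Psi} proves (2).

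For (1), cover the base by the interiors of finitely many coordinate cubes, and lift them. By connectedness, the oscillation of $h$ is at most the sum of its oscillations on the lifted cubes. Thus \eqref{eq:cube} gives
\[
 \mathcal E\ll Ne^{-b}\sum_{1\le\deg E\le l}\mathcal I(1;\phi*E),\qquad
 \mathcal I(g;\phi')=\int_{V(\A)}|\phi'(ve^Hg)|\,dv .
\]
Let $S\subset G(\R)^1$ be a small $(D-l)$-dimensional cube through $1$, transversal to $V(\R)$. By \eqref{eq:cube} on $S$, each term of the sum is $\ll\sum_{X\in\cB_D}\int_S\mathcal I(s;\phi*X)\,ds$. Now $\mathcal I(g;\phi*X)$ is left $V(\A)$-invariant and right $K_1$-invariant in $g$. Let $B$ be a small neighborhood of $1$ in $V(\R)$. The set $U=BS\times LK_1$ lies in a fixed compact set, and \eqref{eq:index} yields
\[
 N\int_S\mathcal I(s;\phi*X)\,ds\asymp\iota\int_U\mathcal I(g;\phi*X)\,dg\ll\int_{V(\A)}\Phi_D(yvx)\,dv\asymp\Psi_D .
\]

For (3), let $\zeta$ run over the elements $\exp\sum t_iE_i$ with integers $1\le t_i\le\lceil e^b\rceil$. Then $x^{-1}\zeta x$ is bounded, so $|f(y\nu x)|\ll\Phi_D(y\nu\zeta^{-1}x)$. Average over $\zeta$ and substitute $\nu=\nu'\zeta$. For each $\nu'$, the function $F(\log(\nu'\zeta))$ is a nonzero polynomial of bounded degree in the $t_i$. It therefore vanishes for a proportion $O(e^{-b})$ of the $\zeta$.
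\end{proof}

\subsection{Differences of parabolic kernels}
From now on put
\begin{equation}\label{eq:mu}
 (\mu(f),\lambda_\alpha)=
 \begin{cases}
 (\iota^{j+1}\|f\|_{D+j},\ \kappa_\alpha)&\text{for coarse classes, where } j=\lceil\max_\alpha\kappa_\alpha\rceil,\\
 (\iota\|f\|_D,\ 1)&\text{for refined classes.}
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:diff}
Let $H$ be $R$-dominant. Then $\av{\bK_{\tR}}(H)\ll\mu(f)e^{-\nr{H-\theta H}}$. If $\tP\subset\tR$ and $\Delta^R\setminus\Delta^P=[\alpha]$, then
\[
 \av{\bK_{\tR}-\bK_{\tP}}(H)\ll\mu(f)\,e^{-\lambda_\alpha\ta(H)} .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:cell} and Lemma \ref{lem:norm}(3) with $v=1$,
\begin{equation}\label{eq:allcells}
 \sum_{w\in W^R}\av{S_{\tR}^w(\cdot\,;\Phi_m)}(H)\ll\iota\|f\|_m\,e^{-\nr{H-\theta H}} .
\end{equation}
This gives the first assertion.

The elements of $\tM_R(\Q)\setminus\tP(\Q)$ lie in cells with $w\ge s_\beta$ for some $\beta\in[\alpha]$. By Proposition \ref{prop:cell} and Lemma \ref{lem:norm}(1),(3), they contribute $O(\iota\|f\|_De^{-\kappa_\alpha\ta(H)})$. This suffices, since $\ta(H)\ge-c_0$.

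The remaining elements are $\gamma\nu$ with $\gamma\in\tM_P(\Q)$ and $\nu\in V(\Q)$. By \eqref{eq:Omega} we may assume $x\in e^H\Omega$. Apply Lemma \ref{lem:unip} with $y=x^{-1}\gamma n$, integrate over $n\in N_R(\A)$, and sum over $\gamma$. In the coarse case we use \eqref{eq:ind} and part (2) with $i=j$. In the refined case we use part (1), and part (3) for the $\nu$ at which \eqref{eq:ind} fails; each such term affects two classes. By \eqref{eq:allcells}, the result is
\[
 \ll\mu(f)\exp\bigl(-\lambda_\alpha b_\alpha(H)-\nr{H-\theta H}\bigr).
\]
Lemma \ref{lem:norm}(2) gives $\nr{H-\theta H}\ge\lambda_\alpha(\ta(H)-b_\alpha(H))$, which finishes the proof.
\end{proof}

\section{On the continuity for all truncation parameters}\label{sec:cont}

\subsection{Statement of the theorem}
\begin{theorem}\label{thm:cont}
For refined classes, and hence also for coarse classes, the following hold.
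\begin{enumerate}
\item The estimate \eqref{eq:cont} holds for all open $K_0\subset K_f$, all $f\in\cC(\tG(\A)^1;K_0)$ and all $T\in\fa$.
\item On the whole of $\fa$, the integral $J^T_\fo(f)$ is a polynomial in $T^\theta$ of degree at most $\tr$. For each monomial, the $\ell^1$ norm over $\fo$ of its coefficients is $O(\iota\|f\|_D)$.
\item If $f\ge0$ and $f(\delta)>0$, then $J^T(f)$ has degree exactly $\tr$.
\end{enumerate}
If $\tG=G$, then neither the power of the index nor the order $D$ can be lowered in \eqref{eq:cont} for refined classes.
\end{theorem}

\subsection{Decomposition of the truncated kernel}
Insert \eqref{eq:part}, with the fixed parameter $T_2$, into each term of $\bk^T$. This gives $\bk^T(x)=\sum_Q\sum_{\xi\in Q(\Q)\bs G(\Q)}\bk_Q(\xi x)$, where, with $H=H_0(x)$,
\begin{gather*}
 \bk_Q(x)=F^Q(x,T_2)\sum_{\tP\in\sP_Q(H)}\epsilon_{\tP}\bK_{\tP}(x),\\
 \sP_Q(H)=\{\tP: P\supset Q,\ \tau_Q^P(H-T_2)\,\widehat\tau_{\tP}(H-T)=1\}.
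\end{gather*}
Let $H\in\fa(Q)$. By \eqref{eq:c0}, $H$ is $P$-dominant for all $\tP\in\sP_Q(H)$. Moreover:
\begin{itemize}
\item[$(*)$] if $\tw_\alpha(H-T)>0$ and $b_\alpha(H)>c_0$, then $\sP_Q(H)$ is stable under adding $[\alpha]$ to $\Delta^P$ and under removing it.
\end{itemize}
Let $u=u(H)\ge0$ be the least number for which
\begin{equation}\label{eq:u}
 (H-T)^\theta=u\rho^\vee-\sum_{\beta\in\Delta}t_\beta\beta^\vee\qquad\text{with all }t_\beta\ge0 .
\end{equation}
The $t_\beta$ are constant on $\theta$-orbits. If $u>0$, then some $t_\alpha$ vanishes, and for this root
\begin{equation}\label{eq:good}
 \tw_\alpha(H-T)>0,\qquad\ta(H)\ge\ta(T)+u .
\end{equation}

\begin{lemma}\label{lem:kQ}
\begin{enumerate}
\item If $H$ is $P$-dominant and $\widehat\tau_{\tP}(H-T)=1$, then $\|H^\theta\|\ll1+\|T\|+u$.
\item For $H\in\fa(Q)$ we have $\av{\bk_Q}(H)\ll\mu(f)e^{-\nr{H-\theta H}}$.
\item If in addition $\tw_\alpha(H-T)>0$, then $\av{\bk_Q}(H)\ll\mu(f)e^{-\lambda_\alpha\ta(H)}$.
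\end{enumerate}
\end{lemma}
\begin{proof}
The upper bounds for the numbers $\varpi_\beta(H^\theta)$ come from \eqref{eq:u}. The lower bounds hold because each fundamental weight is a nonnegative combination of $\Delta^P$ and the $\varpi_\beta$ with $\beta\notin\Delta^P$. This proves (1). Part (2) follows from Proposition \ref{prop:diff}. If $b_\alpha(H)\le c_0$, then (3) follows from (2) and Lemma \ref{lem:norm}(2). Otherwise, pair the terms by $(*)$ and apply the second estimate of Proposition \ref{prop:diff}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}
Use refined classes. By \eqref{eq:good} and the geometric mean of the bounds in Lemma \ref{lem:kQ},
\[
 \av{\bk_Q}(H)\ll\iota\|f\|_D\,e^{-\nr{H-\theta H}/2}\min\bigl(1,e^{-(u-C\|T\|)/2}\bigr).
\]
The first exponential is integrable in $H^-$. For $i\ge0$, the relevant $H^\theta$ with $u\le C\|T\|+i$ have volume $O((1+\|T\|+i)^{\tr})$ by Lemma \ref{lem:kQ}(1). Summing over $i$ and using \eqref{eq:unfold} proves (1).

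For (2) we use Arthur's identity \cite[\S2]{Art81}, \cite[\S2.9]{LW13}, valid for all $T$:
\[
 \widehat\tau_{\tP}(H-T)=\sum_{\tR\supset\tP}\epsilon_{\tR}\,\widehat\tau_{\tP}^{\tR}(H)\,\Gamma_{\tR}(H,T).
\]
Here $\Gamma_{\tR}(\cdot,T)$ is a bounded, compactly supported function of the projection of $H$ to $\fa_{\tR}^{\tG}$. Its integral $\gamma_{\tR}(T)$ is a nonzero homogeneous polynomial in $T^\theta$ of degree $\dim\fa_{\tR}^{\tG}$. Consequently
\begin{align*}
 \bk^T(x)&=\sum_{\tR}\sum_{\xi\in R(\Q)\bs G(\Q)}\Gamma_{\tR}(H_0(\xi x),T)\,\bk^{\tR}(\xi x),\\
 \bk^{\tR}(x)&=\sum_{\tP\subset\tR}\epsilon_{\tP}\epsilon_{\tR}\sum_{\xi\in P(\Q)\bs R(\Q)}\widehat\tau_{\tP}^{\tR}(H_0(\xi x))\,\bK_{\tP}(\xi x).
\end{align*}
The proof of (1) applies to $\bk^{\tR}$: take $T=0$, use the roots and weights of $M_R$, and replace $H^\theta$ in \eqref{eq:u} and Lemma \ref{lem:kQ}(1) by its projection to $\fa_{M_0}^R$. Proposition \ref{prop:diff} is used unchanged. So $|\bk^{\tR}|$ has integral $O(\iota\|f\|_D)$ over the part of $R(\Q)\bs G(\A)^1$ lying above a unit ball of $\fa_{\tR}^{\tG}$. Also $\bk^{\tR}(e^Zx)=e^{2\rho(Z)}\bk^{\tR}(x)$ for $Z\in\fa_{\tR}^{\tG}$. By Fubini's theorem,
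\[
 J_\fo^T(f)=\sum_{\tR}\gamma_{\tR}(T)\,c_{\tR,\fo}(f),\qquad\sum_\fo|c_{\tR,\fo}(f)|\ll\iota\|f\|_D .
\]
This proves (2). Only $\tR=\tP_0$ contributes in degree $\tr$, and $\bk^{\tP_0}=\bK_{\tP_0}$. This proves (3).

If $\tG=G$, then $\{1\}$ is a refined class which is not induced from a proper parabolic subgroup, so $k^T_{\{1\}}=f(1)$. Take for $f$ the product of the characteristic function of $K_0$ and a bump function of radius $\varepsilon$ with $f(1)=1$. Then $\iota\|f\|_m\ll\varepsilon^{D-m}$, which proves the last assertion. \qed

\section{On the approximation by an integral over a compact set}\label{sec:approx}

\subsection{Statement of the theorem}
Let $\tF(x,T)$ be the characteristic function of the conditions
\[
 \tw_\alpha(H_0(\xi x)-T)\le0\qquad(\alpha\in\Delta,\ \xi\in G(\Q)).
\]
They bound $\rho(H_0(x))$ from above, so they define a compact subset of $[G]$. If $\theta$ fixes the simple roots, then $\tF=F^G$.

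\begin{theorem}\label{thm:approx}
Use coarse or refined classes, with $\mu(f)$ and $\lambda_\alpha$ as in \eqref{eq:mu}.
\begin{enumerate}
\item For all $T\in\fa$,
\[
 \int_{[G]}|\bk^T(x)-\tF(x,T)\bK_{\tG}(x)|\,dx\ll\mu(f)\sum_{\alpha\in\Delta}(1+\|T\|)^{q_\alpha+r-\tr}e^{-\lambda_\alpha\ta(T)} .
\]
\item If $\mathbf m^T$ is the main kernel of \cite{Wak} and $d(T)>d_0$, then
\[
 \int_{[G]}|\bk^T(x)-\mathbf m^T(x)|\,dx\ll\mu(f)\,(1+\|T\|)^{r}\sum_{\alpha\in\Delta}e^{-\lambda_\alpha\ta(T)} .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:approx} (1)}\label{sec:proofapprox}
By \eqref{eq:part}, $\bk^T(x)-\tF(x,T)\bK_{\tG}(x)=\sum_Q\sum_\xi\be_Q(\xi x)$, where
\[
 \be_Q(x)=\bk_Q(x)-F^Q(x,T_2)\,\tau_Q^G(H_0(x)-T_2)\,\tF(x,T)\,\bK_{\tG}(x).
\]
Suppose that $x\in\fS^Q$ and $\be_Q(x)\ne0$, and put $H=H_0(x)$. Then $\sP_Q(H)\ne\emptyset$. If $u>0$, then $\tF(x,T)=0$ and $\be_Q(x)=\bk_Q(x)$. The other case is covered by the next lemma.

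\begin{lemma}\label{lem:u0}
If $u=0$, then $H$ is $G$-dominant and $|\be_Q(x)|\le|\bK_{\tG}(x)|$. Moreover, there is $\alpha\in\Delta$ with $t_\alpha\le C$ and $b_\alpha(H)\le C$, for a fixed constant $C$.
\end{lemma}
\begin{proof}
Here $\sP_Q(H)=\{\tG\}$ and $\be_Q(x)=(1-\tF(x,T))\bK_{\tG}(x)$. So for some $\alpha$ and $\xi$,
\[
 \tw_\alpha(H_0(\xi x))>\tw_\alpha(T)=\tw_\alpha(H)+t_\alpha .
\]
Hence $\varpi_\beta(H_0(\xi x))>\varpi_\beta(H)+t_\alpha$ for some $\beta\in[\alpha]$. Then \eqref{eq:drop} applies and gives $t_\alpha+\beta(H)\le O(1)$. Both summands are bounded below.
\end{proof}

If $u>0$, apply \eqref{eq:good} and Lemma \ref{lem:kQ}. If $u=0$, apply Lemma \ref{lem:u0}, Proposition \ref{prop:diff} and Lemma \ref{lem:norm}(2). In both cases there is $\alpha$ with $t_\alpha\le C$ and
\begin{equation}\label{eq:min}
 \av{\be_Q}(H)\ll\mu(f)\min\bigl(e^{-\nr{H-\theta H}},e^{-\lambda_\alpha\ta(H)}\bigr).
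\end{equation}
The integral of this minimum over $H^-$ is $\ll(1+|\ta(H)|)^{r-\tr}e^{-\lambda_\alpha\ta(H)}$. By \eqref{eq:u} and Lemma \ref{lem:kQ}(1),
\[
 \ta(H)=\ta(T)+u+\sum_{\beta\notin[\alpha]}|\alpha(\beta^\vee)|\,t_\beta+O(1),\qquad t_\beta\ll1+\|T\|+u .
\]
The $H^\theta$ with prescribed integer parts of $u$ and of the $t_\beta$ have bounded volume, so we sum over these integer parts. Each of the $q_\alpha$ orbits orthogonal to $\alpha$ gives a factor $O(1+\|T\|+u)$. The other sums converge exponentially. The total is $O((1+\|T\|)^{q_\alpha+r-\tr}e^{-\lambda_\alpha\ta(T)})$, and \eqref{eq:unfold} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:approx} (2)}
Let $Q^+$ be the smallest $\theta$-stable parabolic subgroup containing $Q$, and $R^-$ the largest one contained in $R$. By the definitions in \cite[\S\S2.7, 3.1, 5.1]{Wak}, $\bk^T(x)-\mathbf m^T(x)$ is the sum, over the pairs with $Q^+\subsetneq R^-$ and over $\xi\in Q(\Q)\bs G(\Q)$, of the values at $\xi x$ of
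\[
 F^Q(x,T)\,\widetilde\sigma_Q^R(H_0(x)-T)\sum_{Q^+\subset P\subset R^-}\epsilon_{\tP}\bK_{\tP}(x).
\]
Here $\widetilde\sigma_Q^R(Z)=1$ means that $\widehat\tau_{\tR^-}(Z)=1$ and that, for $\beta\notin\Delta^Q$, one has $\beta_Q(Z)>0$ exactly when $\beta\in\Delta^R$.

Let $x\in\fS^Q$ be a point where this function is nonzero, and put $H=H_0(x)$. The projection of $H-T$ to $\fa_{M_0}^Q$ is a nonpositive combination of simple coroots, of size $O(1+\|T\|)$. So $\beta(H-T)>0$ for $\beta\in\Delta^R\setminus\Delta^Q$, and $H$ is $R$-dominant. Choose $\alpha\in\Delta^{R^-}\setminus\Delta^{Q^+}$ for which $z=\ta(H-T)>0$ is largest. Pairing the terms along $[\alpha]$ and applying Proposition \ref{prop:diff} gives the bound \eqref{eq:min} for the displayed function.

Every orbit outside $\Delta^{R^-}\setminus\Delta^{Q^+}$ contains a root $\beta$ with $\beta(H)\le C(1+\|T\|)$. Hence all $\tb(H)$, and therefore $u$, are bounded above by a multiple of $1+\|T\|+z+\|H^-\|$. By Lemma \ref{lem:kQ}(1), so is $\|H^\theta\|$. Now integrate \eqref{eq:min} over $H^\theta$ and $H^-$ with $i\le z<i+1$, and sum over $i\ge0$. \qed

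\section{On the optimality of the exponents}\label{sec:opt}

\subsection{Statement of the theorem}
\begin{theorem}\label{thm:opt}
Let $T_*\in\fa^\theta$ with $d(T_*)>0$, and let $\alpha\in\Delta$ minimize $\kappa_\alpha\alpha(T_*)$. There are a fixed $K_0$ and nonnegative, compactly supported $f_t\in\cC(\tG(\A)^1;K_0)$, with $\|f_t\|_m\ll_m1$ for all $m$, such that for $T=tT_*$ and all large $t$,
\[
 J^T(f_t)-\int_{[G]}\tF(x,T)\sum_{\gamma\in\tG(\Q)}f_t(x^{-1}\gamma x)\,dx\gg t^{q_\alpha}e^{-\kappa_\alpha\alpha(T)} .
\]
\end{theorem}
By the uniform boundedness principle, any faster rate therefore fails already for some fixed $f\in\cC(\tG(\A)^1;K_0)$. In this section constants may depend on $T_*$, and we normalize $\alpha(T_*)=1$.

\subsection{The test functions}
\begin{lemma}\label{lem:Y}
There is $H_*\in\fa$ with $H_*^\theta=T_*$ and $d(H_*)>0$ such that $Y_*=\theta H_*-s_\alpha H_*$ has $\nr{Y_*}=\kappa_\alpha$, and such that $\Pi=\conv(WY_*)$ has the following property: if $\theta H-H\in\Pi$, then $\tb(H)-\beta(H)<\beta(T_*)$ for all $\beta\in\Delta$.
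\end{lemma}
\begin{proof}
If $\alpha$ is not a triality root, take $H_*=T_*$, so that $Y_*=\alpha^\vee$. Otherwise use the notation from the proof of Lemma \ref{lem:norm}, and put
\[
 H_*=T_*+\frac18\sum_{i=0}^{k-1}\theta^i(-\alpha^\vee+2\vartheta\alpha^\vee-\vartheta^2\alpha^\vee).
\]
Then $(a_0,a_1,a_2)=(\frac34,\frac32,\frac34)$, and the simple roots outside $[\alpha]$ have the same values at $H_*$ as at $T_*$. The vector $H_*-s_\alpha\theta H_*=-s_\alpha Y_*$ lies in the span of $\alpha^\vee,\vartheta\alpha^\vee,\vartheta^2\alpha^\vee$. By \eqref{eq:D4} it equals $\frac34(1,-1,0,1)$, which has norm $9m/2=\kappa_\alpha$.

If $\theta H-H\in\Pi$, then Lemma \ref{lem:norm}(2) gives
\[
 \kappa_\beta(\tb(H)-\beta(H))\le\nr{\theta H-H}\le\kappa_\alpha\le\kappa_\beta\beta(T_*).
\]
Suppose that equality holds throughout. Since $\rho$ is regular, $\theta H-H\in WY_*$. For $Y_*=\alpha^\vee$ this contradicts $\rho(\theta H-H)=0$.

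In the triality case $\theta H-H\in\fb$. So the $H^{(i)}$ are all equal, and $\tb(H)=\beta(H)$ for $\beta\notin[\alpha]$. For $\beta\in[\alpha]$, the number $3(\tb(H)-\beta(H))$ is the value at $\theta H-H$ of a difference of two end nodes. Such a difference is $\pm2e_4$ or has all coordinates $\pm1$, so this value is at most $9/4<3\beta(T_*)$. Equality is again impossible.
\end{proof}

Let $Y^-$ be the antidominant element of $WY_*$, and let $\omega_t$ be the bi-$K$-invariant probability measure on $Ke^{tY^-}K$. Choose nonnegative bi-$K$-invariant $\psi_0,\psi_1\in C_c^\infty(G(\A)^1)$ such that $\psi_0\ge1$ on a large compact set, and $\psi_1(g)\ge\psi_0(gc)$ for all $g$ and all $c$ in a large compact set. Both sets are independent of $t$. Put
\[
 f_t(g\delta)=(\omega_t*\psi_1)(g).
\]
These functions are right invariant under $K_0=K_f\cap\theta^{-1}(K_f)$, and $\|f_t\|_m\ll_m1$. Until the end of \S\ref{sec:proofopt}, kernels are formed with $f=f_t$.

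\begin{lemma}\label{lem:ft}
\begin{enumerate}
\item If $H=H_0(x)$ is $P$-dominant and $K_{\tP}(x)\ne0$, then $\theta H-H\in t\Pi+O(1)$.
\item If $H$ is $G$-dominant and $\|\theta H-s_\alpha H-tY_*\|\le1$, then $\av{S_{\tG}^{s_\alpha}(\cdot\,;f_t)}(H)\gg e^{-\kappa_\alpha t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Kostant's convexity theorem \cite{Kos73}, projected to $\fa$, gives $H_0(Ke^{tY^-})\subset t\Pi$. Hence $H_0(zg)-H_0(z)\in t\Pi+O(1)$ whenever $f_t(g\delta)\ne0$. Apply this to a nonzero term of $K_{\tP}(x)$, with $z$, $Y$ and $\mathscr C$ as in the proof of Proposition \ref{prop:cell}. We have $H_0(zg)=\theta H+O(1)$ and $H_0(z)=vH+Z$, with $Z$ in the support of $\pi_v$. So $Y-Z\in t\Pi+O(1)$.

Up to bounded errors, $Y$ lies in $\mathscr C$, and $-Z$ is a nonnegative combination of coroots that are positive for $\mathscr C$, by Lemma \ref{lem:pi}. Thus every fundamental weight $\varpi$ of $\mathscr C$ satisfies $\varpi(Y)\le\max_{t\Pi}\varpi+O(1)$, and $Y\in t\Pi+O(1)$. Now apply Lemma \ref{lem:norm}(3) to $1\le w$.

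(2) Put $\phi=\omega_t*\psi_0$. The derivation of \eqref{eq:conv} used \eqref{eq:slow} only for a fixed compact set. So by the choice of $\psi_1$ it gives
\[
 \av{S_{\tG}^{s_\alpha}(\cdot\,;f_t)}(H)\gg\int A_\phi(\theta H-s_\alpha H-Z)\,d\pi_{s_\alpha}(Z).
\]
An element $k\in K_\infty$ near $1$ is $p\bar n$, with $p\in P_0(\R)$ and $\bar n\in\overline N_0(\R)$ bounded. As $e^{-tY^-}\bar ne^{tY^-}$ stays bounded, $H_0(ke^{tY^-})=tY^-+O(1)$. So the image of $\omega_t$ under $H_0$ has mass $\gg1$ within bounded distance of $tY^-$. Its convolution with $A_{\psi_0}e^{-\rho}$ is $A_\phi e^{-\rho}$. By the choice of $\psi_0$, we obtain $A_\phi\gg e^{t\rho(Y^-)}=e^{-\kappa_\alpha t}$ on a ball of any prescribed radius about $tY^-$. By $W$-invariance the same holds about $tY_*$, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:proofopt}
Use coarse classes, and let $e_Q$ be the sum of the components of $\be_Q$. The quantity in the theorem is $\sum_Q\int e_Q(x)\,dx$, where each integral is over a fundamental domain for $Q(\Q)$ contained in $\fS^Q$. We show that the integrand is nonnegative up to negligible terms. For any fixed $\varepsilon>0$, the points with $u>\varepsilon t$ contribute $O(t^re^{-(\kappa_\alpha+\varepsilon)t})$, by \S\ref{sec:proofapprox}.

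Suppose that $u\le\varepsilon t$ and $e_Q(x)\ne0$. Then $K_{\tP}(x)\ne0$ for some $\tP\in\sP_Q(H)$. By Lemmas \ref{lem:ft}(1) and \ref{lem:Y} and compactness, there is $0<\varepsilon_0<d(H_*)/2$, independent of $\varepsilon$, such that for large $t$
\[
 \beta(H)\ge\tb(H-T)+2\varepsilon_0t\qquad(\beta\in\Delta).
\]
If $\tw_\beta(H-T)\ge-C$, then $t_\beta\ll1+u$. For small $\varepsilon$, \eqref{eq:u} then gives $\tb(H-T)\ge-2t_\beta\ge-\varepsilon_0t$, and so $b_\beta(H)\ge\varepsilon_0t$. By Lemma \ref{lem:u0}, this excludes $u=0$. By $(*)$, it also shows that $\tG\in\sP_Q(H)$. Thus $H$ belongs to the set $\cD_Q\subset\fa(Q)$ defined by
\[
 0<u\le\varepsilon t,\qquad\tG\in\sP_Q(H),\qquad\beta(H)\ge\varepsilon_0t\ \text{ for all }\beta\in\Theta,
\]
where $\Theta=\{\beta\in\Delta:\tw_\beta(H-T)>0\}$.

For $H\in\cD_Q$, the set $\sP_Q(H)$ consists of all $\tP$ with $\Delta\setminus\Delta^P\subset\Theta$. Replace each $K_{\tP}(x)$ by $\sum_{\gamma\in\tP(\Q)}f_t(x^{-1}\gamma x)$. By Lemma \ref{lem:unip}(2) with $R=G$ and by \eqref{eq:allcells}, the total error is $O_i(t^{\tr}e^{-i\varepsilon_0t})$ for every $i$. By inclusion and exclusion, the alternating sum becomes the sum of $f_t(x^{-1}\gamma x)$ over those $\gamma\in\tG(\Q)$ which lie in no proper member of $\sP_Q(H)$. This is nonnegative.

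We may therefore keep only $Q=P_0$ and the heights
\[
 H=tH_*+Z-\sum_\beta t'_\beta\beta^\vee,\qquad0\le t'_\beta=t'_{\theta\beta}\le\varepsilon t .
\]
Here $\beta$ runs over the orbits orthogonal to $\alpha$, and $Z$ runs over a fixed open set near $0$ on which $\tw_\beta(Z)>0$ exactly for $\beta\in[\alpha]$. For small $\varepsilon$ and large $t$, these heights lie in $\cD_{P_0}$, have $\Theta=[\alpha]$, and fill a volume $\gg t^{q_\alpha}$. The cell of $s_\alpha$ survives in the sum, and $\theta H-s_\alpha H=tY_*+\theta Z-s_\alpha Z$. Lemma \ref{lem:ft}(2) now gives the lower bound $t^{q_\alpha}e^{-\kappa_\alpha t}$. \qed

\subsection{Refined classes}
The different exponents in the two cases of \eqref{eq:mu} reflect a real difference between the expansions.

\begin{proposition}
Let $\tG=G$ be split with $\delta=1$ and $\Delta\ne\emptyset$, and let $\fo$ be the refined class of regular unipotent elements. There is $f\in C_c^\infty(G(\A)^1)$ such that $\int_{[G]}|k_\fo^T-\tF(\cdot,T)K_{G,\fo}|\gg e^{-d(T)}$ whenever $d(T)$ is large.
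\end{proposition}
\begin{proof}
Take $f\ge0$ with $f\ge1$ on a large compact set. Choose $\alpha$ with $\alpha(T)=d(T)$, and let $P$ be the corresponding maximal parabolic subgroup. Consider the $x\in P_0(\Q)\bs G(\A)^1$ with $H=H_0(x)=T+Z$, where $Z$ is as above. By \eqref{eq:drop}, they inject into $[G]$, the integrand at $x$ is $|K_{P,\fo}(x)-K_{G,\fo}(x)|$, and only elements of $P_0(\Q)$ contribute to these two kernels.

An element of $N_0(\Q)$ is regular exactly when all its simple root coordinates are nonzero. By Lemma \ref{lem:unip}(2) with $i=2$, up to an error of integral $O(e^{-2d(T)})$, the difference is the sum of $f(x^{-1}\nu x)$ over those $\nu\in N_0(\Q)$ whose only vanishing simple coordinate is that of $\alpha$. Take $x\in e^H\Omega$ and $\nu=\exp\sum_{\beta>0,\,\beta\ne\alpha}n_\beta E_\beta$, with root vectors $E_\beta$ and integers $1\le n_\beta\le e^{\beta(H)}$. These terms contribute $\gg e^{(2\rho-\alpha)(H)}$. Integrating against $e^{-2\rho(H)}$ proves the claim.
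\end{proof}

\end{document}
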